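# The Deligne conjecture for lax prestacks: integrality, comparison and uniqueness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campos and Hermans showed that, in characteristic zero, $\mathsf{TwQuilt}$ is an $\mathsf E_2$-operad acting on the Gerstenhaber–Schack complex of a prestack. We extend this to every commutative ground ring and every lax prestack, and we identify the resulting $\mathsf E_2$-algebra: three explicit homotopy equivalences of $\mathsf{TwQuilt}$-algebras connect it to the Hochschild complex of the Grothendieck construction. In particular, the explicit $\mathsf L_\infty$-structure of Dinh Van, Hermans and Lowen is equivalent to the transferred structure of Dinh Van and Lowen. We also prove that the two known $\mathsf E_2$-actions for presheaves are equivalent, and that in characteristic zero every natural structure given by formulas is pulled back from the classical one.

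## 1. Introduction

The Hochschild complex of an associative algebra is a homotopy G-algebra [GV], and the operad $\mathsf{HG}$ governing such algebras is a chain model of the little discs [MS, BF]. This solves Deligne's conjecture over the integers.

For a prestack $\mathbb A$, the role of the Hochschild complex is played by the Gerstenhaber–Schack (GS) complex $\mathbf C_{\mathsf{GS}}(\mathbb A)$. Campos and Hermans [CH] twist Hawkins' operad $\mathsf{Quilt}$ into an $\mathsf E_2$-operad $\mathsf{TwQuilt}$ acting on $\mathbf C_{\mathsf{GS}}(\mathbb A)[1]$. This leaves three questions. Their operad is only defined in characteristic zero. Their $\mathsf E_2$-algebra is not compared with the one already attached to $\mathbb A$, namely the Hochschild complex $\mathbf C(\tilde{\mathbb A})$ of its Grothendieck construction. Finally, for presheaves they obtain two different actions, so it is unclear how canonical the solution is.

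We address all three questions, and we do not require the twists of $\mathbb A$ to be invertible.

**Theorem A** (Theorems 2.2 and 3.3). *Over any commutative ring, $\mathsf{TwQuilt}$ has an explicit form which is an $\mathsf E_2$-operad and acts on $\mathbf C_{\mathsf{GS}}(\mathbb A)[1]$ for every lax prestack $\mathbb A$.*

**Theorem B** (Theorem 4.6). *For every lax prestack $\mathbb A$ over any commutative ring, there are explicit lax prestacks $\mathbb G,\mathbb M$ and homotopy equivalences of $\mathsf{TwQuilt}$-algebras*
$$\mathbf C_{\mathsf{GS}}(\mathbb A)[1]\longleftarrow \mathbf C_{\mathsf{GS}}(\mathbb G)[1]\longrightarrow \mathbf C_{\mathsf{GS}}(\mathbb M)[1]\longleftarrow \mathbf C(\tilde{\mathbb A})[1],$$
*where the last term carries its classical structure, given by braces and the multiplication.*

**Theorem C** (Theorems 5.1–5.3). *An operad action on GS complexes that is compatible with base change is determined, up to equivalence, by its values on single linear categories. Over a field of characteristic zero, moreover:*

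1. *the two actions of [CH] for presheaves are equivalent;*
2. *for a Koszul operad $\mathsf P$, every such action of $\mathsf P_\infty$ that is given by formulas is $\infty$-quasi-isomorphic to the pullback of $\mathbf C(\tilde{\mathbb A})[1]$ along a fixed morphism $\mathsf P_\infty\to\mathsf{HG}$.*

### 1.1. The GS complex and the Grothendieck construction

The comparison between the cohomologies of $\mathbb A$ and $\tilde{\mathbb A}$ is due to Gerstenhaber and Schack for presheaves [GS], and to Lowen and Van den Bergh for prestacks [LV2]. Dinh Van and Lowen [DL] defined the GS complex of a prestack, proved that it is homotopy equivalent to $\mathbf C(\tilde{\mathbb A})$ as a complex, and transferred an $\mathsf L_\infty$-structure to it. Explicit $\mathsf L_\infty$-structures were then found by Hawkins for presheaves [Ha], and by Dinh Van, Hermans and Lowen for prestacks [DHL1] and lax prestacks [DHL2].

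The introduction of [DHL1] poses the problem of understanding the equivalence of [DL] operadically, and of showing that the $\mathsf L_\infty$-structures of [DL] and [DHL1] coincide. The comparison is again listed as work in progress in [DHL2]. Corollary 4.7 proves that these two structures agree up to $\infty$-quasi-isomorphism.

### 1.2. Structure of the proof

In §2 we remove the denominators from $\mathsf{TwQuilt}$, using that Hawkins' brackets are antisymmetrisations. Twisting without denominators already appears in [DHL1]; see also [Ve]. We then prove over any ring the two results of Dolgushev and Willwacher [DW] on which [CH] relies. In §3 we recall the action of $\mathsf{Quilt}$ from [DHL1], in a form that applies to lax prestacks.

The main step is §4. We realise $\mathbf C(\tilde{\mathbb A})$ as the operad of natural transformations of a lax prestack $\mathbb M$, whose restriction functors tensor with the morphism modules of $\tilde{\mathbb A}$. Its twists are not invertible, so the lax setting is needed even when $\mathbb A$ is a presheaf. We glue $\mathbb M$ to $\mathbb A$ following Keller's method of triangular categories [Ke]; see also [LV1].

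In §5 we connect any lax prestack to a single linear category by base changes. The first of these is a variant of the subdivision used in [GS].

*Conventions.* Unless stated otherwise, $k$ is a commutative ring, and no flatness is assumed. Categories are small, and differentials have degree $+1$. An *$\mathsf E_2$-operad* is a dg operad quasi-isomorphic to the chains on the little discs without nullary operations, suspended so as to act on $V[1]$. We do not distinguish sign conventions that differ by rescaling cochains by a sign depending on their (bi)degree.

A *homotopy equivalence* of algebras is a strict morphism which is a homotopy equivalence of complexes. Algebras joined by a zigzag of these are *equivalent*. We use the following fact.

**(F)** Let $f$ be a filtered chain map, for filtrations that are finite and split in each degree. If $f$ is a homotopy equivalence on each graded piece, then $f$ is a homotopy equivalence.

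Indeed, a degreewise split surjection onto a contractible complex splits. Hence the cone of $f$ is the direct sum of its contractible graded pieces.

## 2. An integral model for $\mathsf E_2$

### 2.1. The operad $\mathsf{Quilt}$

The operad $\mathsf{Brace}$ is spanned in arity $n$ by the planar rooted trees $T$ with vertices $1,\dots,n$. Write $i<_Tj$ if $i$ is a proper ancestor of $j$. Write $i\triangleleft_Tj$ if neither is an ancestor of the other and $i$ lies to the left of $j$.

The dg operad $\mathsf{F_2S}$ is spanned in arity $n$ by the words $W$ in $1,\dots,n$ which use every letter, have no equal adjacent letters, and contain no subsequence $ijij$ with $i\ne j$. The degree of $W$ is $n-|W|$. For $i\neq j$, write $i<_Wj$ if $iji$ is a subsequence, and $i\triangleleft_Wj$ if every $i$ precedes every $j$. The suspension $\mathsf{HG}$ of $\mathsf{F_2S}$ is an $\mathsf E_2$-operad over any ring [MS, BF].

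A *quilt* is a pair $(W,T)$ such that
$$i<_Tj\ \Rightarrow\ i\triangleleft_Wj,\qquad\qquad i<_Wj\ \Rightarrow\ j\triangleleft_Ti. \tag{2.1}$$
Quilts span a dg suboperad $\mathsf{Quilt}\subseteq\mathsf{F_2S}\otimes_H\mathsf{Brace}$ [Ha]. As a complex, it is the direct sum of the subcomplexes $\mathsf{Quilt}(T)$ with fixed tree $T$. Let $\pi:\mathsf{Quilt}\to\mathsf{Brace}$ send $(W,T)$ to $T$ if $W$ has degree $0$, and to $0$ otherwise. We use two results, both valid over $\mathbb Z$.

- The morphism $\pi$ is a quasi-isomorphism [CH, §2.2].
- There are elements $P_n\in\mathsf{Quilt}(n)$ of degree $2-n$ whose antisymmetrisations $L_n=\sum_{\sigma\in\mathbb S_n}(-1)^\sigma P_n^\sigma$ define a morphism $\mathsf L_\infty\to\mathsf{Quilt}$ [Ha, Thm. 7.8]. Here $P_2=(12,C_2)$, where $C_2$ has root $1$ and leaf $2$.

### 2.2. Twisting over the integers

Let $\mathsf O$ be $\mathsf{Quilt}$ or $\mathsf{Brace}$ over $\mathbb Z$. In the second case, replace $P_n$ and $L_n$ by their images under $\pi$. For a symbol $\alpha$ of degree $1$, put
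$$\mathsf O_r(n)=\big(\mathsf O(r+n)\otimes(\mathbb Z\alpha)^{\otimes r}\big)_{\mathbb S_r},\qquad \mathsf{TwO}(n)=\prod_{r\ge0}\mathsf O_r(n)\otimes k,$$
with the product taken degreewise. Vertices filled by $\alpha$ are *black*, and the others are *white*. Since $\mathbb S_r$ acts freely on labelled planar trees, $\mathsf O_r(n)$ is free abelian of finite rank.

For $k=\mathbb Q$, operadic twisting ([DW], [DSV, §5.5]) uses the elements
$$\mu=\sum_{r\ge2}\pm\frac1{r!}L_r(\alpha,\dots,\alpha),\qquad L_s^\alpha=\sum_{r\ge0,\ r+s\ge2}\pm\frac1{r!}L_{r+s}(\underbrace{\alpha,\dots,\alpha}_r,-,\dots,-)\quad(s\geq1).$$
The signs are the standard ones, with $\mu=P_2(\alpha,\alpha)+\cdots$ and $L_1^\alpha=L_2(\alpha,-)+\cdots$. Let $\partial'$ be the continuous derivation that extends the differential $\partial$ of $\mathsf O$ by $\alpha\mapsto-\mu$. Then $\partial'^2=0$ and $\partial'L_1^\alpha+L_1^\alpha\circ L_1^\alpha=0$. The differential of $\mathsf{TwO}$ is $\partial^\alpha=\partial'+[L_1^\alpha,-]$, and the $L_s^\alpha$ with $s\ge2$ define a morphism $\mathsf L_\infty\to\mathsf{TwO}$.

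**Lemma 2.1.** *These elements are defined, and these identities hold, over every commutative ring.*

*Proof.* As $\alpha$ is odd, the $r!$ permutations in a coset of $\mathbb S_r$ contribute equal terms to $L_{r+s}(\alpha,\dots,\alpha,-,\dots,-)$. So $\mu$ and $L_s^\alpha$ are integral. The identities hold over $\mathbb Z$ because they hold over $\mathbb Q$ and each $\mathsf O_r(n)$ is torsion free. They involve finitely many terms for each $r$, so we may extend scalars. ∎

In characteristic zero, $\mathsf{TwQuilt}$ is the operad of [CH]. The definitions give the usual twisting principle.

**(T)** Let $(V,d_0)$ be a dg $\mathsf O$-algebra and let $c\in V^1$. Suppose that substituting $c$ for $\alpha$ turns each element of $\mathsf{TwO}$ into a finite sum on each tuple of inputs, and that $d_0c+\mu(c)=0$. Then $(V,d_0+L_1^c)$ is a dg $\mathsf{TwO}$-algebra.

For example, a nonsymmetric operad with an associative element of arity two gives a $\mathsf{TwBrace}$-algebra. This is the classical structure on a Hochschild complex [GV].

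### 2.3. The homology of $\mathsf{TwQuilt}$

The trees whose black vertices all have at least two children span a dg suboperad $\mathsf{Br}\subseteq\mathsf{TwBrace}$, the minimal operad of [KS]. Kill the trees having a black vertex with more than two children, together with their boundaries. This makes the binary black vertex associative, and the quotient is $\mathsf{HG}$. The word of a tree lists the corners of its white vertices, in the order in which they are met when walking around it.

**Theorem 2.2.** *Over any commutative ring, the morphisms*
$$\mathsf{TwQuilt}\xrightarrow{\ \mathsf{Tw}\,\pi\ }\mathsf{TwBrace}\longleftarrow\mathsf{Br}\longrightarrow\mathsf{HG}$$
*are quasi-isomorphisms. In particular, $\mathsf{TwQuilt}$ is an $\mathsf E_2$-operad.*

*Proof.* For the first morphism, filter by the number of black vertices. The filtrations are complete, and only $\partial$ survives on the graded pieces. Since $\mathbb S_r$ acts freely on trees, each graded piece of $\mathsf{Tw}\,\pi$ is a direct sum of maps $\mathsf{Quilt}(T)\otimes k\to k$. Over $\mathbb Z$ these are quasi-isomorphisms of bounded free complexes, so they remain quasi-isomorphisms over $k$. The cone of $\mathsf{Tw}\,\pi$ thus has a complete filtration with acyclic quotients, and is acyclic.

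For the other two, we write out the differential of $\mathsf{TwBrace}$. Order the black vertices of a tree, and place a newly created one first. The terms of $\partial^\alpha T$ are:

- a new black root, with sign $+$;
- a new black leaf in any corner, with sign $-$;
- a splitting of a vertex into a parent and a child, where the child takes over a consecutive, possibly empty, set of the old children. One of the two is the new black vertex. The sign is $+$ if it is the child and $-$ if it is the parent.

A splitting of a black vertex is counted once; its two readings agree because $\alpha$ is odd. The new leaves cancel against the splittings that create a childless black child.

No remaining term increases the total number $\nu$ of children of white vertices. Filter by $\nu$; this filtration is finite in each arity and degree. The splittings of a white vertex that preserve $\nu$ are those inserting a unary black vertex on an adjacent edge. Removing the white vertices cuts a tree into $\nu+1$ black trees with free inputs, some of which may be bare edges. Therefore the associated graded complex is a direct sum of tensor products of complexes $K(s)$, where $K(s)$ is spanned by the black planar trees with $s$ inputs.

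The collection $K$ is the free nonsymmetric operad on generators $m_a$ of arity $a\ge0$ and degree $1$. By the rules above, its differential is the derivation with
$$m_0\mapsto m_1m_0,\qquad m_1\mapsto m_1m_1,\qquad m_a\mapsto-\sum_{b=2}^{a-1}\sum_i m_{a-b+1}\circ_im_b\quad(a\ge2).$$
The same description holds for $\mathsf{Br}$, with $K$ replaced by the suboperad $\mathsf A_\infty$ generated by the $m_a$ with $a\ge2$. It holds for $\mathsf{HG}$ with $K$ replaced by the shifted associative operad $\mathsf{As}$. All these complexes are degreewise free and bounded below. It thus suffices to show over $\mathbb Z$ that $K\leftarrow\mathsf A_\infty\to\mathsf{As}$ are quasi-isomorphisms, for then they are homotopy equivalences in each arity.

The second map is one because associahedra are contractible. For the first, filter by the number of vertices of arity at least two. The graded complex of $K$ is a sum of tensor products of complexes of maximal strings of unary vertices. A string ending in $m_0$ gives the complex with basis $m_1^rm_0$ for $r\geq0$. Its differential raises even $r$ by one and kills odd $r$, so it is acyclic. Any other string gives the complex with basis $m_1^r$. Its differential raises odd $r$ by one and kills even $r$, so its cohomology is spanned by the empty string. Exactly the trees of $\mathsf A_\infty$ survive. ∎

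## 3. The $\mathsf E_2$-action for lax prestacks

### 3.1. The GS cochains of a lax prestack

**Definition 3.1.** A *lax prestack* $\mathbb A$ on a category $\mathcal U$ consists of linear categories $\mathbb A(U)$, linear functors $u^*:\mathbb A(U)\to\mathbb A(V)$ for $u:V\to U$, and natural transformations $c^{u,v}:v^*u^*\to(uv)^*$ and $\eta:\mathrm{id}\to1_U^*$, such that
$$c^{uv,w}\circ w^*c^{u,v}=c^{u,vw}\circ c^{v,w}u^*,\qquad c^{u,1}\circ\eta u^*=1=c^{1,u}\circ u^*\eta .$$
It is a *prestack* if $\eta$ is the identity and the twists $c$ are invertible, and a *presheaf* if both are identities.

For a simplex $\sigma=(U_0\xrightarrow{u_1}\cdots\xrightarrow{u_p}U_p)$ of the nerve, put $|\sigma|=u_p\cdots u_1$, $\sigma^\#=u_1^*\cdots u_p^*$ and $\sigma^*=|\sigma|^*$. The twists give a canonical transformation $c_\sigma:\sigma^\#\to\sigma^*$, which is $\eta$ when $p=0$. Define
$$\mathbf C^{p,q}(\mathbb A)=\prod_{\sigma\in N_p\mathcal U}\ \prod_{A_0,\dots,A_q\in\mathbb A(U_p)}\operatorname{Hom}\Big(\bigotimes_{j=1}^q\mathbb A(U_p)(A_j,A_{j-1}),\ \mathbb A(U_0)(\sigma^\#A_q,\sigma^*A_0)\Big)$$
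and $\mathbf C^n_{\mathsf{GS}}(\mathbb A)=\bigoplus_{p+q=n}\mathbf C^{p,q}(\mathbb A)$. The twists form an element $c\in\mathbf C^{2,0}(\mathbb A)$.

### 3.2. The action of $\mathsf{Quilt}$

The construction in this subsection is that of [DHL1, §§2–3]. We spell it out to show that it uses only the categories $\mathbb A(U)$ and the functors $u^*$.

#### 3.2.1. The operad $\mathsf{Patch}$

Let $\mathsf{NSOp}$ be the $\mathbb N$-coloured operad governing nonsymmetric operads. An element $t\in\mathsf{NSOp}(p_1,\dots,p_n;p)$ is a planar rooted tree with vertices $1,\dots,n$, in which vertex $i$ has $p_i$ incoming edges and $p$ incoming edges are left free.

Let $\mathsf{mNSOp}$ govern nonsymmetric operads with a multiplication. An element $X\in\mathsf{mNSOp}(q_1,\dots,q_n;q)$ is a *formula*, such as $\theta_1(a_1,\theta_2(a_2)a_3)\,\theta_3()$. It is built with an associative product from the variables $a_1,\dots,a_q$, used once each and in this order, and from symbols $\theta_i$ with $q_i$ arguments, used once each. Write $i<_Xj$ if $\theta_j$ occurs inside an argument of $\theta_i$. Write $i\triangleleft_Xj$ if the expression $\theta_i(\cdots)$ ends before $\theta_j(\cdots)$ begins.

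A *patchwork* is a pair $(X,t)$ satisfying (2.1), with $X,t$ in place of $W,T$. Substitute one patchwork into the vertex $i$ of another. Each relation $<$ of the result comes from the inner pair, or from the outer pair with $i$ standing for the inserted vertices. The relations $\triangleleft$ of both pairs are inherited. So patchworks form a suboperad $\mathsf{Patch}\subseteq\mathsf{mNSOp}\times\mathsf{NSOp}$.

**Lemma 3.2.** *The modules $\mathbf C^{p,q}(\mathbb A)$ form a $\mathsf{Patch}$-algebra.*

*Proof.* Fix $(X,t)$, cochains $\theta_i\in\mathbf C^{p_i,q_i}$, a $p$-simplex $\sigma$, and morphisms $a_j:A_j\to A_{j-1}$. Label the free edges of $t$ from left to right by $u_p,\dots,u_1$. Label the outgoing edge $\mathrm{out}(i)$ of each vertex by the composite of the labels of its incoming edges $\mathrm{in}(i)$; this is an identity if there are none. Each vertex thus receives a simplex $\sigma_i$. For a left-to-right sequence $E$ of edges with composable labels, let $E^\#$ be the composite of their functors, the leftmost being applied first.

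Read $X$ from left to right. At a position $s$, consider the vertices $i$ whose expression $\theta_i(\cdots)$ has ended. By the first condition in (2.1), this set is closed under taking parents. The incoming edges of the subtree it spans form the *cut* at $s$. If the set is empty, the cut is the root edge.

If $s$ lies inside an argument of some $\theta_i$, take the innermost such $i$. Then $\mathrm{out}(i)$ belongs to the cut, and we let $E_s$ be the part of the cut strictly to its left. Otherwise let $E_s$ be the whole cut. Put $B_s=E_s^\#A_j$, where $j$ variables precede $s$.

We evaluate a factor lying between positions $s$ and $s'$ as a morphism $B_{s'}\to B_s$, and we evaluate products by composition. A variable $a_j$ gives $E_s^\#(a_j)$. For a factor $\theta_i(X_1,\dots,X_{q_i})$, the conditions (2.1) give
$$E_s=(E',\mathrm{out}(i),E''),\qquad E_{s'}=(\bar E',\mathrm{in}(i),E''),$$
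since the vertices inside $\theta_i$ lie to the left of $i$ and so only alter $E'$. Apply $\theta_i^{\sigma_i}$ to the values of $X_1,\dots,X_{q_i}$, or to the object $E'^\#A_j$ if $q_i=0$. Then apply $E''^\#$. The whole formula evaluates to a morphism $\sigma^\#A_q\to\sigma^*A_0$.

Now substitute $(X',t')$ at $i$. At a position of $X'$, the new sequence of edges consists of the current $E'$, then the sequence defined by $(X',t')$, and then $E''$ if the position lies outside all arguments of $X'$. So the composite patchwork is evaluated by the same expression as the composite of the two operations, except that some functors are applied to each factor of a product instead of to the product. The two values agree by functoriality. Equivariance and unitality are clear. ∎

#### 3.2.2. Totalisation

Consider a coloured operad in sets whose colours carry degrees. Its *totalisation* consists, in degree $e$, of the families indexed by tuples of input colours of finite linear combinations of operations that raise the total degree by $e$. With the Koszul sign rule, this is a graded operad acting on the direct sum of the components of any linear algebra.

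Give the colour $q$ of $\mathsf{mNSOp}$ degree $q$, and the colour $p$ of $\mathsf{NSOp}$ degree $p-1$. Equip $\operatorname{Tot}\mathsf{mNSOp}$ with the commutator with the Hochschild differential. The theorem of Gerstenhaber and Voronov, in the form given in [DHL1, §2], provides morphisms of dg operads
$$\mathsf{F_2S}\to\operatorname{Tot}\mathsf{mNSOp},\qquad\mathsf{Brace}\to\operatorname{Tot}\mathsf{NSOp}.$$
A word or a tree is sent to a signed sum of formulas or trees with the same relations $<$ and $\triangleleft$. The word $12$ gives the cup product.

The tensor product of these morphisms therefore sends $\mathsf{Quilt}$ into $\operatorname{Tot}\mathsf{Patch}$. Hence $\mathsf{Quilt}$ acts on $(\mathbf C_{\mathsf{GS}}(\mathbb A)[1],d_0)$. Here $d_0$ is, up to sign, the Hochschild differential with coefficients in the bimodules $\mathbb A(U_0)(\sigma^\#-,\sigma^*-)$.

### 3.3. The action of $\mathsf{TwQuilt}$

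**Theorem 3.3.** *For any lax prestack, $d=d_0+L_1^c$ is a differential, and $\alpha\mapsto c$ makes $(\mathbf C_{\mathsf{GS}}(\mathbb A)[1],d)$ a $\mathsf{TwQuilt}$-algebra.*

*Proof.* We apply (T). A quilt of total degree $e$ with $r$ black vertices sends cochains of Hochschild degrees $q_i$ to Hochschild degree $\sum q_i+e-r$. This is negative for large $r$, so all sums are finite. Naturality of $c$ gives $d_0c=0$, and its associativity gives $P_2(c,c)=0$. For $r\ge3$, the cochain $P_r(c,\dots,c)$ has Hochschild degree $2-r<0$ and vanishes. ∎

We have $d=\sum_{r\ge0}d_r$, where $d_r$ has bidegree $(r,1-r)$. For a prestack, $d$ is the GS differential of [DL] and the $L_s^c$ are the brackets of [DHL1], by [DHL1, §4]. In characteristic zero the action is that of [CH, §4.2].

A functor $g:\mathcal V\to\mathcal U$ gives a *base change* $g^*\mathbb A$. If $\mathbb A'\subseteq g^*\mathbb A$ is a family of full subcategories stable under the functors $u^*$, there is a *restriction map* $\mathbf C_{\mathsf{GS}}(\mathbb A)\to\mathbf C_{\mathsf{GS}}(\mathbb A')$. It commutes with patchworks and preserves $c$. Hence it is a morphism of $\mathsf{TwQuilt}$-algebras.

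Let $Z^p(\mathbb A)\subseteq\mathbf C^{p,0}(\mathbb A)$ be the kernel of $d_0$. It consists of the families of natural transformations $\sigma^\#\to\sigma^*$. Under pasting, $Z(\mathbb A)$ is a nonsymmetric operad with associative element $c$.

**Lemma 3.4.** *$Z(\mathbb A)[1]$ is a $\mathsf{TwQuilt}$-subalgebra of $\mathbf C_{\mathsf{GS}}(\mathbb A)[1]$. Its structure is the pullback along $\mathsf{Tw}\,\pi$ of its classical $\mathsf{TwBrace}$-structure.*

*Proof.* A word of negative degree acts by zero on cochains with $q=0$. If $W$ has degree zero, each patchwork $(X,t)$ occurring in $(W,T)$ composes whiskered natural transformations in an order compatible with $t$. By the interchange law, the result is their pasting along $t$, whatever the order. So $(W,T)$ acts as the brace operation $T$. Finally, $c\in Z^2(\mathbb A)$. ∎

## 4. Comparison with the Hochschild complex

### 4.1. Graded categories

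We use the map-graded categories of [Lo]. Fix a set of objects over each $U\in\mathcal U$. A *quiver* $Q$ is a family of modules $Q_u(B,A)$, for $u:V\to U$, $B$ over $V$ and $A$ over $U$. Put
$$(Q\otimes Q')_w(C,A)=\bigoplus_{uv=w}\bigoplus_BQ_u(B,A)\otimes Q'_v(C,B).$$
A *$\mathcal U$-graded category* $\mathfrak a$ is a monoid for this product. Bimodules of the form $\mathfrak a\otimes Q\otimes\mathfrak a$ are called *free*.

A *resolution* is a complex of free bimodules in nonpositive degrees whose augmentation is a homotopy equivalence of complexes of quivers. The comparison theorem of relative homological algebra applies: a bimodule map lifts, uniquely up to homotopy, from a resolution to any augmented complex of bimodules that is contractible as a complex of quivers. The bar resolution $\mathrm B(\mathfrak a)$ gives the Hochschild complex $\mathbf C^n(\mathfrak a,N)=\operatorname{Hom}(\mathfrak a^{\otimes n},N)$.

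The modules $\mathbf C^n(\mathfrak a)=\mathbf C^n(\mathfrak a,\mathfrak a)$ form an operad with multiplication. So $\mathbf C(\mathfrak a)[1]$ is a $\mathsf{TwBrace}$-algebra, on which $\mathsf{Br}$ acts through $\mathsf{HG}$. We let $\mathsf{TwQuilt}$ act through $\mathsf{Tw}\,\pi$.

The *Grothendieck construction* of a lax prestack is the graded category
$$\tilde{\mathbb A}_u(B,A)=\mathbb A(V)(B,u^*A),\qquad x\cdot y=c^{u,v}\circ v^*(x)\circ y,$$
with identities $\eta$.

The next two lemmas are forms of standard invariance results; compare [GS, Ke, LV1].

**Lemma 4.1.** *Let $g:\mathcal V\to\mathcal U$ be a functor such that $\mathcal V\times_{\mathcal U}[p]$ has contractible nerve for every simplex $[p]\to\mathcal U$. Then $\mathbf C(\mathfrak a)\to\mathbf C(g^*\mathfrak a)$ is a homotopy equivalence for every $\mathcal U$-graded category $\mathfrak a$.*

*Proof.* Write $\mathbf C^n(\mathfrak a)=\prod_{\sigma\in N_n\mathcal U}D(\sigma)$. The Hochschild cofaces and codegeneracies make $D$ a covariant functor on the category of simplices of $N\mathcal U$. Then $\mathbf C(g^*\mathfrak a)=\operatorname{Hom}(F^{\mathcal V}_\bullet,D)$, where $F_n^{\mathcal V}$ is the direct sum, over $\tau\in N_n\mathcal V$, of the projective functors $\mathbb Z\operatorname{Hom}(g\tau,-)$.

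The value of $F^{\mathcal V}_\bullet$ at a $p$-simplex is the chain complex of the nerve of $\mathcal V\times_{\mathcal U}[p]$. So $F^{\mathcal V}_\bullet\to F^{\mathcal U}_\bullet$ is a map between projective resolutions of the constant functor $\mathbb Z$, and hence a homotopy equivalence. ∎

**Lemma 4.2.** *Let $\mathfrak b\subseteq\mathfrak g$ be a full graded subcategory and $N$ a $\mathfrak g$-bimodule. Write $rQ$ for the part of a quiver $Q$ with source in $\mathfrak b$. Let $E\to r\mathfrak g$ be a map from a quiver with source in $\mathfrak b$, supported over the identities of $\mathcal U$. Suppose that it induces bijections*
$$E\otimes\mathfrak b\cong r\mathfrak g,\qquad N_u(Z,Z')\cong\prod_{B}\operatorname{Hom}\big(E(B,Z),N_u(B,Z')\big).$$
*Then $\mathbf C(\mathfrak g,N)\to\mathbf C(\mathfrak b,N)$ is a homotopy equivalence.*

*Proof.* By the first bijection, $r(\mathfrak g\otimes Q\otimes\mathfrak g)=\mathfrak g\otimes(Q\otimes E)\otimes\mathfrak b$ is a free $\mathfrak g$-$\mathfrak b$-bimodule. By the second, $\operatorname{Hom}(Q,N)=\operatorname{Hom}(Q\otimes E,rN)$. Thus $r\mathrm B(\mathfrak g)$ is a resolution of $r\mathfrak g$, and its complex of bimodule maps to $rN$ is $\mathbf C(\mathfrak g,N)$.

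The subcomplex with terms $r\mathfrak g\otimes\mathfrak b^{\otimes n}\otimes\mathfrak b$ is another resolution of $r\mathfrak g$, and it gives $\mathbf C(\mathfrak b,N)$. Its inclusion is a homotopy equivalence by the comparison theorem. ∎

### 4.2. The GS resolution

Let $Q^{p,q}$ be the quiver on the objects of $\tilde{\mathbb A}$ which has, for each $p$-simplex $\sigma$ and objects $A_0,\dots,A_q$, a summand $\bigotimes_j\mathbb A(U_p)(A_j,A_{j-1})$ from $\sigma^\#A_q$ to $A_0$ over $|\sigma|$. Put $R^{p,q}=\tilde{\mathbb A}\otimes Q^{p,q}\otimes\tilde{\mathbb A}$, in degree $-p-q$. Then $\mathbf C^{p,q}(\mathbb A)$ is the module of bimodule maps $R^{p,q}\to\tilde{\mathbb A}$.

For prestacks, the next result recovers the existence of the homotopy equivalence of complexes in [DL].

**Proposition 4.3.** *The differential $d$ is induced by a differential $\delta$ on $R=\bigoplus R^{p,q}$ which makes $R$ a resolution of $\tilde{\mathbb A}$. It is natural for base changes and full inclusions.*

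*Proof.* **Step 1: the shape of $d$.** Let $\Pi=\Pi(p,q)$ be the poset of pairs $(S,j)$ with $p\in S\subseteq[p]$ and $j\in[q]$. The order is $(S,j)\le(S',j')$ if $S\supseteq S'$ and $j\ge j'$. It has a minimum $\bot$ and a maximum $\top$.

Given $\xi=(\sigma;a_1,\dots,a_q)$, put $\Phi_\xi(S,j)=(\sigma|_S)^\#A_j$. Suppose $(S,j)\le(S',j')$. If $\min S=\min S'$, the whiskered twists and the $a_i$ compose to a *canonical morphism* $\Phi_\xi(S,j)\to\Phi_\xi(S',j')$. By naturality and associativity, it does not depend on the order of composition. In general, put $\tau=\sigma|_{S\cap[0,\min S']}$, and follow the canonical morphism $\Phi_\xi(S,j)\to\tau^\#\Phi_\xi(S',j')$ by $c_\tau$. By the axioms of Definition 3.1, this defines a functor $\Phi_\xi:\Pi\to\tilde{\mathbb A}$.

A *cell* $z$ of $\Pi$ consists of a nonempty subset $J\subseteq[p]$ and a chain $(S_0,j_0)\ge\dots\ge(S_{q'},j_{q'})$ with $\min S_s=\max J$ for all $s$. The canonical morphisms $b_s$ along the chain give $\xi|_z=(\sigma|_J;b_1,\dots,b_{q'})$. Identifying $J$ with $[p']$, we obtain a monotone map
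$$z_*:\Pi(p',q')\to\Pi(p,q),\qquad(S,s)\mapsto(S\cup S_s,j_s).$$
It sends cells to cells, and $\Phi_{\xi|_z}=\Phi_\xi z_*$. Put $x_z=\Phi_\xi(z_*\top\le\top)$ and $y_z=\Phi_\xi(\bot\le z_*\bot)$. We claim that
$$(d\theta)(\xi)=\sum_zn_z\ x_z\cdot\theta(\xi|_z)\cdot y_z, \tag{4.1}$$
for integers $n_z$ depending only on $p$, $q$ and $z$.

Each term of $d\theta$ is, up to sign, the value of a patchwork in which one vertex carries $\theta$ and all others carry $c$. Number the regions between the free edges of its tree by $p,\dots,0$, and let $J$ be the set of regions adjacent to the vertex of $\theta$. The arguments of $\theta$ are products of whiskered twists and variables. So they are the canonical morphisms of a cell $z$ determined by the patchwork.

As $c$ takes no arguments, $\theta$ is not nested in another symbol. The term therefore has the form $\lambda\circ\tau^\#(\theta(\xi|_z))\circ\rho$. Here $\tau$ is a face of $\sigma$ from $0$ to $\min J$, and $\lambda,\rho$ are composites of whiskered twists and variables. By naturality and the axioms, $\lambda$ factors through $c_\tau$. Moving $c_\tau$ past $\theta(\xi|_z)$ by naturality turns the term into $x_z\cdot\theta(\xi|_z)\cdot y_z$. This proves (4.1).

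**Step 2: the differential.** Define a bimodule map by
$$\delta\xi=\sum_zn_z\,x_z\otimes\xi|_z\otimes y_z .$$
This is well defined, as each $a_j$ occurs exactly once in each term. It induces $d$, and it is natural. By the properties of $z_*$, we have $\delta^2\xi=\sum_zn'_z\,x_z\otimes\xi|_z\otimes y_z$, with integers $n_z'$ that again depend only on $p$, $q$ and $z$.

We compute $n'_z$ in one example. Take $k=\mathbb Z$ and $\mathcal U=[p]$. Let $\mathbb F(i)$ be the linearisation of the subposet of $\Pi$ on which $\min S=i$. For $h\le i$, let the restriction functor be $(S,j)\mapsto(S\cup\{h\},j)$. The order relation provides twists, and the axioms hold automatically. Then $\tilde{\mathbb F}$ is the linearisation of $\Pi$.

Let $\xi$ consist of the identity simplex and the chain $A_j=(\{p\},j)$. Distinct cells $z$ give distinct basis elements $\xi|_z$. Let $\theta$ send one of them to the generator of the corresponding morphism group of $\tilde{\mathbb F}$, and all other basis elements to zero. Then $(d^2\theta)(\xi)$ is $n_z'$ times a generator. By Theorem 3.3, $n'_z=0$. Hence $\delta^2=0$ for every $\mathbb A$.

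**Step 3: exactness.** For $p\ge-1$, define a quiver by
$$(\bar R_p)_u(B,A)=\bigoplus_{\tau\in N_{p+2}\mathcal U,\ |\tau|=u}\mathbb A(V)(B,\tau^\#A),$$
so that $\bar R_{-1}=\tilde{\mathbb A}$. Let the differential be the alternating sum of the twists at the $p+1$ pairs of adjacent arrows of $\tau$. This augmented complex is contractible: a contraction prepends an identity to $\tau$ and composes with $\eta$.

Define $\varepsilon:R\to\bar R_{\ge0}$ to be zero for $q>0$. For $q=0$, with $x$ over $w$ and $y$ over $v$, put
$$\varepsilon(x\otimes\sigma\otimes y)=v^*\sigma^\#(x)\circ y,$$
in the summand $\tau=(v,\sigma,w)$.

Write $\delta=\sum\delta_r$, with $\delta_r:R^{p,q}\to R^{p-r,q+r-1}$. For fixed $v,\sigma,w,A,B$, the complex $(R^{p,\bullet},\delta_0)$ is the two-sided bar construction over $\mathbb A(U_p)$ of the representable module $\mathbb A(U_p)(-,w^*A)$ and the module $\mathbb A(V)(B,v^*\sigma^\#-)$. The map $\varepsilon$ is its augmentation, which is a homotopy equivalence by representability.

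The only other component of $\delta$ that lands in the row $q=0$ is $\delta_1:R^{p,0}\to R^{p-1,0}$. It comes from the brace commutator $L_2(c,-)$. Up to a sign depending on $p$, it is therefore the alternating sum over the faces $J=[p]\setminus\{i\}$. By naturality of $c$, the map $\varepsilon$ takes these faces to the $p+1$ twists defining the differential of $\bar R$. After rescaling by signs, $\varepsilon$ is thus a chain map compatible with the augmentations. By (F), applied to the filtration by $p$, it is a homotopy equivalence. ∎

**Corollary 4.4.** *A restriction map $\mathbf C_{\mathsf{GS}}(\mathbb A)\to\mathbf C_{\mathsf{GS}}(\mathbb A')$ is a homotopy equivalence if and only if $\mathbf C(\tilde{\mathbb A})\to\mathbf C(\tilde{\mathbb A}')$ is one.*

*Proof.* Choose comparison maps $R(\mathbb A)\to\mathrm B(\tilde{\mathbb A})$ and $R(\mathbb A')\to\mathrm B(\tilde{\mathbb A}')$. Both are homotopy equivalences. Pulled back to $\tilde{\mathbb A}'$, the augmented complex $\mathrm B(\tilde{\mathbb A})$ remains contractible as a complex of quivers. The two induced maps to it from $R(\mathbb A')$ lift the identity of $\tilde{\mathbb A}'$, so they are homotopic. Hence the two restriction maps correspond up to homotopy. ∎

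**Remark 4.5.** For presheaves, Proposition 4.3 and Corollary 4.4 also hold for the original differential $d_0+d_1$ of [GS]. In that case the Hochschild and simplicial faces of $R$ commute with each other and satisfy the simplicial identities. This replaces Step 2, and Step 3 is unchanged.

### 4.3. The lax prestacks $\mathbb M$ and $\mathbb G$

Consider families of modules $M=(M_A)$ indexed by the objects of $\mathbb A(U)$, with families of linear maps as morphisms. For $u:V\to U$, put
$$(u^*M)_B=\bigoplus_AM_A\otimes\tilde{\mathbb A}_u(B,A).$$
The maps $c(m\otimes x\otimes y)=m\otimes x\cdot y$ and $\eta(m)=m\otimes1$ satisfy the axioms of Definition 3.1, because $\tilde{\mathbb A}$ is associative and unital. Let $e_A$ be the family with $k$ at $A$ and zero elsewhere. The full subcategories on the objects $\sigma^\#e_A$ form a lax prestack $\mathbb M$.

For $A\in\mathbb A(U)$, let $YA$ be the family $(YA)_{A'}=\mathbb A(U)(A',A)$. Define
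$$\gamma_u:u^*YA\to Yu^*A,\qquad a\otimes x\mapsto u^*(a)\circ x .$$
This is natural in $A$. Naturality of $c$ and $\eta$ in $\mathbb A$ gives
$$Y(c^{u,v})\circ\gamma_v\circ v^*\gamma_u=\gamma_{uv}\circ c^{u,v},\qquad\gamma_1\circ\eta=Y(\eta). \tag{4.2}$$

Let $\mathbb G(U)$ have the objects of $\mathbb M(U)$ and of $\mathbb A(U)$, and contain both as full subcategories. The remaining morphisms are
$$\mathbb G(U)(M,A)=\operatorname{Hom}(M,YA),\qquad\mathbb G(U)(A,M)=0 .$$
Extend $u^*$ by sending $h:M\to YA$ to $\gamma_u\circ u^*h$. By (4.2), the twists and units of $\mathbb M$ and $\mathbb A$ are natural with respect to these new morphisms. So $\mathbb G$ is a lax prestack.

### 4.4. The comparison theorem

**Theorem 4.6.** *There is an isomorphism $Z(\mathbb M)\cong\mathbf C(\tilde{\mathbb A})$ of operads with multiplication. The two restriction maps and the inclusion in*
$$\mathbf C_{\mathsf{GS}}(\mathbb A)[1]\longleftarrow \mathbf C_{\mathsf{GS}}(\mathbb G)[1]\longrightarrow \mathbf C_{\mathsf{GS}}(\mathbb M)[1]\longleftarrow Z(\mathbb M)[1]\cong\mathbf C(\tilde{\mathbb A})[1]$$
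*are homotopy equivalences of $\mathsf{TwQuilt}$-algebras.*

*Proof.* The three maps are morphisms of algebras by §3.3.

**The inclusion.** Fix a $p$-simplex $\sigma$. Apply Lemma 4.2, over a point, to the category $\mathbb M(U_p)$, its full subcategory on the $e_A$, and the bimodule $N(M,M')=\operatorname{Hom}(\sigma^\#M,\sigma^*M')$. Take $E(e_A,M)=M_A$. The hypotheses hold because $\operatorname{Hom}(e_A,M)=M_A$ and $\sigma^\#M=\bigoplus_AM_A\otimes\sigma^\#e_A$.

The $e_A$ have only scalar endomorphisms and no other morphisms between them. So their Hochschild complex is homotopy equivalent to its term of degree zero, which is
$$\prod_A\operatorname{Hom}(\sigma^\#e_A,\sigma^*e_A)=\operatorname{Hom}\big(\tilde{\mathbb A}_{u_p}\otimes\dots\otimes\tilde{\mathbb A}_{u_1},\ \tilde{\mathbb A}_{|\sigma|}\big).$$
Take the product over $\sigma$. We find that $Z^p(\mathbb M)\cong\mathbf C^p(\tilde{\mathbb A})$, and that $Z^p(\mathbb M)\to(\mathbf C^{p,\bullet}(\mathbb M),d_0)$ is a homotopy equivalence. By (F), so is $Z(\mathbb M)\to\mathbf C_{\mathsf{GS}}(\mathbb M)$.

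Under this isomorphism, a Hochschild cochain $\varphi$ corresponds to the natural transformation $\mathrm{id}_M\otimes\varphi$. Hence pasting corresponds to substitution of cochains, and $c$ corresponds to the multiplication. By Lemma 3.4, the isomorphism is one of $\mathsf{TwQuilt}$-algebras.

**The restriction maps.** Let $\mathfrak e\subseteq\tilde{\mathbb M}$ be the full graded subcategory on the $e_A$. Let $\mathfrak b\subseteq\tilde{\mathbb G}$ be the one on the $e_A$ and the objects of $\mathbb A$. We have a commutative diagram of restrictions
$$\begin{array}{ccccc}\mathbf C(\tilde{\mathbb A})&\longleftarrow&\mathbf C(\tilde{\mathbb G})&\longrightarrow&\mathbf C(\tilde{\mathbb M})\\ \Vert&&\downarrow&&\downarrow\\ \mathbf C(\tilde{\mathbb A})&\longleftarrow&\mathbf C(\mathfrak b)&\longrightarrow&\mathbf C(\mathfrak e).\end{array}$$

For $M$ in $\mathbb M$, $B$ in $\mathbb A$ and any $Z$ in $\mathbb G$, the definitions give
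$$\tilde{\mathbb G}_v(e_B,M)=\bigoplus_AM_A\otimes\tilde{\mathbb G}_v(e_B,e_A),\qquad\tilde{\mathbb G}_v(B,M)=0,$$
$$\tilde{\mathbb G}_u(M,Z)=\prod_A\operatorname{Hom}\big(M_A,\tilde{\mathbb G}_u(e_A,Z)\big).$$
These identifications are induced by the maps $M_A=\mathbb G(U)(e_A,M)\xrightarrow{\eta}\tilde{\mathbb G}_1(e_A,M)$. Put $E(e_A,M)=M_A$ and $E(B,B)=k$, and let $E$ be zero otherwise. Lemma 4.2 then shows that both vertical arrows are homotopy equivalences.

Next, each of $\mathfrak b_u(e_B,e_A)$, $\mathfrak b_u(e_B,A)$ and $\mathfrak b_u(B,A)$ equals $\tilde{\mathbb A}_u(B,A)$, while $\mathfrak b_u(B,e_A)=0$. By the formulas for $c$ and $\gamma$, every composition is $(x,y)\mapsto c^{u,v}\circ v^*(x)\circ y$. Therefore $\mathbf C(\mathfrak b)=\mathbf C(g^*\tilde{\mathbb A})$ for the projection $g:\mathcal U\times[1]\to\mathcal U$.

The map $\mathbf C(\tilde{\mathbb A})\to\mathbf C(g^*\tilde{\mathbb A})$ is a homotopy equivalence by Lemma 4.1. Both lower arrows of the diagram are retractions of it, so they are homotopy equivalences. The same then holds for the upper arrows, and Corollary 4.4 concludes the proof. ∎

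In particular, the resulting isomorphism on cohomology respects every operation defined for $\mathsf E_2$-algebras. This includes the power operations in positive characteristic.

**Corollary 4.7.** *For a prestack over any commutative ring, the $\mathsf L_\infty$-algebra of [DHL1] is equivalent to the dg Lie algebra $\mathbf C(\tilde{\mathbb A})[1]$. Over a field of characteristic zero, it is therefore $\infty$-quasi-isomorphic to the transferred $\mathsf L_\infty$-algebra of [DL].*

*Proof.* Restrict Theorem 4.6 along $\mathsf L_\infty\to\mathsf{TwQuilt}$. The morphism $\mathsf{Tw}\,\pi$ sends $L_2^\alpha$ to the Gerstenhaber bracket and kills $L_s^\alpha$ for $s\ge3$. The second statement follows because a transferred structure is $\infty$-quasi-isomorphic to the original one. ∎

## 5. Uniqueness of the action

Fix one of three classes: presheaves, prestacks or lax prestacks. A *natural action* of a dg operad is an action on $\mathbf C_{\mathsf{GS}}(\mathbb A)[1]$, for all $\mathbb A$ in the class and over all bases, such that the base change maps are morphisms. For presheaves we allow either of the differentials $d$ and $d_0+d_1$.

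A linear category $\mathcal B$ is a presheaf over the point. In this case $\mathbf C^{p,q}(\mathcal B)=\mathbf C^q(\mathcal B)$, and the simplicial component $d_1$ is zero for even $p$ and $\pm\mathrm{id}$ for odd $p$.

### 5.1. Reduction to a single category

**Theorem 5.1.** *Every $\mathbb A$ is connected to a single linear category by a zigzag of base changes within its class. Each of them induces a homotopy equivalence on GS complexes and on Hochschild complexes of Grothendieck constructions. Consequently, two natural actions that are equivalent on single linear categories are equivalent on every $\mathbb A$.*

*Proof.* By Corollary 4.4 and Remark 4.5, it suffices to treat the Hochschild complexes.

**Step 1: reduction to a poset.** Let $\mathcal V$ be the poset of pairs $(S,f)$, where $S\subset\mathbb N$ is finite and nonempty and $f:S\to\mathcal U$ is a functor. It is ordered by extension. Let $g:\mathcal V\to\mathcal U$ send $(S,f)$ to $f(\max S)$.

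We check the hypothesis of Lemma 4.1 for a $p$-simplex $\sigma$. The elements of $\mathcal V\times_{\mathcal U}[p]$ are the triples $(S,f,i)$ with $f(\max S)=U_i$. Given a finite subposet, choose $n$ larger than every element of every $S$ occurring in it. Extend $f$ to $f^+$ on $S\cup\{n\}$ by sending $\max S\le n$ to $\sigma(i\le p)$. Then
$$(S,f,i)\ \le\ (S\cup\{n\},f^+,p)\ \ge\ (\{n\},U_p,p),$$
and the middle term is monotone in $(S,f,i)$. So the inclusion of any finite subposet is null-homotopic. As $\mathcal V\times_{\mathcal U}[p]$ is nonempty, its nerve is contractible.

**Step 2: reduction to a point.** We may now assume that the base of $\mathbb A$ is a poset $\mathcal V$, and we write $A|_V$ for restrictions. Regard $\tilde{\mathbb A}$ as an ordinary linear category $\mathcal B$, with zero morphisms where $\mathcal V$ has no arrow. This does not change its Hochschild complex. Let $\mathcal B_{\ge V}$ be the full subcategory of objects lying over elements $\ge V$.

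Let $\mathcal W$ be the poset $\mathcal V\times[1]$ with an extra element $*$, subject only to $*<(V,1)$ for all $V$. Define $\mathbb E$ on $\mathcal W$ by
$$\mathbb E(V,0)=\mathbb A(V),\qquad\mathbb E(V,1)=\mathcal B_{\ge V},\qquad\mathbb E(*)=\mathcal B.$$
On $\mathcal V\times\{0\}$ the structure is that of $\mathbb A$. Among the $(V,1)$ and $*$, the restriction functors are the inclusions. For $(W,0)\le(V,1)$, the functor $\mathcal B_{\ge V}\to\mathbb A(W)$ sends $A$ to $A|_W$, and a morphism $x$ to $c\circ x|_W$.

The twist for $(W',0)\le(W,0)\le(V,1)$ is $c:(A|_W)|_{W'}\to A|_{W'}$. All other new twists and units are identities. The axioms for $\mathbb E$ are instances of those for $\mathbb A$, and $\mathbb E$ lies in the same class as $\mathbb A$. It restricts to $\mathbb A$ on $\mathcal V\times\{0\}$ and to $\mathcal B$ on $*$.

Let $\mathcal R\subseteq\mathcal W\times\mathcal V$ be the subposet of the elements
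$$((U,0),U),\qquad((V,1),U)\ \text{ with }V\le U,\qquad(*,U),$$
and let $h:\mathcal R\to\mathcal V$ be the second projection. An object of $\tilde{\mathbb E}$ is an element $(\omega,U)\in\mathcal R$ together with an object of $\mathcal B$ over $U$. For $\omega\le\omega'$, the morphisms and compositions are those of $\mathcal B$. Hence $\mathbf C(\tilde{\mathbb E})=\mathbf C(h^*\tilde{\mathbb A})$.

For any simplex $U_0\le\dots\le U_p$, the poset $\mathcal R\times_{\mathcal V}[p]$ has the maximum $(((U_p,1),U_p),p)$. By Lemma 4.1, the map $\mathbf C(\tilde{\mathbb A})\to\mathbf C(\tilde{\mathbb E})$ is a homotopy equivalence. The restrictions to $\mathcal V\times\{0\}$ and to $*$ are retractions of it, so they are homotopy equivalences too. ∎

### 5.2. The second action for presheaves

From now on, $k$ is a field of characteristic zero.

Hawkins [Ha, §4] defines a different action of $\mathsf{Quilt}$ on the GS cochains of a presheaf. The word acts in the simplicial direction, by evaluating cochains on faces of the given simplex. The tree acts in the Hochschild direction, by braces. Twisting by the multiplication gives a second action of $\mathsf{TwQuilt}$, for the differential $d_0+d_1$ [CH, §4.3].

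**Theorem 5.2.** *For any presheaf $\mathbb A$, this second $\mathsf{TwQuilt}$-algebra is equivalent to $\mathbf C(\tilde{\mathbb A})[1]$. Hence the two actions of [CH] are equivalent.*

*Proof.* The value of an operation on a simplex only involves faces of that simplex, so the action is natural. By Theorem 5.1, we may assume that $\mathbb A$ is a single category $\mathcal B$.

By the description of $d_1$, the column $\mathbf C^{0,\bullet}(\mathcal B)=\mathbf C(\mathcal B)$ is a subcomplex, and its inclusion is a homotopy equivalence. It contains the multiplication. On this column, a quilt of negative degree acts by zero, as its output has negative simplicial degree. A quilt $(W,T)$ of degree zero acts as the brace operation $T$. So the column is a subalgebra, on which $\mathsf{TwQuilt}$ acts through $\mathsf{Tw}\,\pi$. The last assertion follows from Theorem 4.6. ∎

### 5.3. Actions given by formulas

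Let $\mathsf{mNSOp}^+$ be the operad of formulas in which empty products, standing for identities, are allowed. This is the second stage of the lattice path operad [BB]. Let $\mathsf{Nat}$ be the suspension of its totalisation, in positive arities. It acts on $\mathbf C(\mathcal B)[1]$ for every linear category $\mathcal B$. We use the theorem that the inclusion $\mathsf{HG}\to\mathsf{Nat}$ is a quasi-isomorphism [BBM]; see also [BM].

A natural action is *given by formulas* if, for single linear categories $\mathcal B$, each component
$$\mathbf C^{p_1,q_1}(\mathcal B)\otimes\dots\otimes\mathbf C^{p_n,q_n}(\mathcal B)\to\mathbf C^{p,q}(\mathcal B)$$
of each operation is a linear combination of elements of $\mathsf{mNSOp}^+$ that does not depend on $\mathcal B$. This holds for any action written universally in terms of the compositions, identities, restrictions and twists of a prestack.

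**Theorem 5.3.** *Let $\mathsf P$ be a Koszul operad generated in arities at least two, and let its minimal model $\mathsf P_\infty$ act naturally and by formulas. There is a morphism $f:\mathsf P_\infty\to\mathsf{HG}$ such that $\mathbf C_{\mathsf{GS}}(\mathbb A)[1]$ is $\infty$-quasi-isomorphic to $f^*\mathbf C(\tilde{\mathbb A})[1]$ for every $\mathbb A$ in the class.*

*Proof.* By Theorem 5.1, it suffices to find one $f$ that works for all single categories $\mathcal B$.

Distinct formulas are linearly independent as operations. To see this, evaluate them in the free unital algebra on $a_1,\dots,a_q$ with additional free multilinear operations $\theta_1,\dots,\theta_n$. So an identity between combinations of formulas that holds for all $\mathcal B$ holds formally.

Consider the projection $\mathbf C_{\mathsf{GS}}(\mathcal B)\to\mathbf C(\mathcal B)$ onto the column $p=0$. Filter its kernel by the pairs of columns $(2r-1,2r)$. The quotients are cones of isomorphisms. Apply (F) in the additive category whose morphisms are matrices of combinations of unary formulas. This gives a deformation retraction of $\mathbf C_{\mathsf{GS}}(\mathcal B)$ onto $\mathbf C(\mathcal B)$ whose maps and homotopy are given by formulas independent of $\mathcal B$.

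Homotopy transfer [LoV, §10.3] now yields an $\infty$-quasi-isomorphic $\mathsf P_\infty$-structure on $\mathbf C(\mathcal B)[1]$. Its operations are finite sums of composites of the given operations and the retraction data. They are thus given by formulas, and so define a morphism $f':\mathsf P_\infty\to\mathsf{Nat}$ independent of $\mathcal B$.

In the model category of dg operads [Hi], $\mathsf P_\infty$ is cofibrant and $\mathsf{Nat}\otimes k[t,dt]$ is a path object for $\mathsf{Nat}$. Since $\mathsf{HG}\to\mathsf{Nat}$ is a quasi-isomorphism, there are a morphism $f:\mathsf P_\infty\to\mathsf{HG}$ and a homotopy $\mathsf P_\infty\to\mathsf{Nat}\otimes k[t,dt]$ from $f$ to $f'$. The homotopy makes $\mathbf C(\mathcal B)[1]\otimes k[t,dt]$ a $\mathsf P_\infty$-algebra. Evaluation at $t=0$ and $t=1$ gives quasi-isomorphisms from it to $f^*\mathbf C(\mathcal B)[1]$ and $f'^*\mathbf C(\mathcal B)[1]$. ∎

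**Corollary 5.4.** *Consider a natural action given by formulas.*

1. *Suppose it is an $\mathsf L_\infty$-structure whose bracket is nonzero on the cohomology of at least one $\mathbb A$. Then, for every $\mathbb A$, it is $\infty$-quasi-isomorphic to the dg Lie algebra $\mathbf C(\tilde{\mathbb A})[1]$.*
2. *Suppose it is an action of the minimal model $\mathsf G_\infty$ of the suspended Gerstenhaber operad, inducing the usual product and bracket on the Hochschild cohomology of algebras. Then it is $\infty$-quasi-isomorphic to the pullback of $\mathbf C(\tilde{\mathbb A})[1]$ along a fixed quasi-isomorphism $\mathsf G_\infty\to\mathsf{HG}$.*

*Proof.* (1) The operad $\mathsf{HG}$ lives in nonnegative degrees, and its part of degree zero is $\mathsf{Brace}$. The generator $l_n$ has degree $2-n$. So $f(l_n)=0$ for $n\ge3$, and $f(l_2)=\lambda(C_2-C_2^{(12)})$ for a scalar $\lambda$. The hypothesis gives $\lambda\ne0$, and rescaling cochains by $\lambda$ removes this factor.

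(2) The cohomology of either operad is the suspended Gerstenhaber operad. It is finite dimensional in each arity, and is generated by two binary operations of different degrees. Both act nontrivially on some Hochschild cohomology, so $H(f)$ multiplies each by a nonzero scalar. Hence $H(f)$ is surjective, and therefore bijective. ∎

**Remark 5.5.** Applying Corollary 5.4(1) to the box-operadic $\mathsf L_\infty$-structure of [DHL2] requires, in particular, identifying its unary bracket with the differential $d$. We have not checked this, and make no claim about that structure.
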